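# Ščepin's conjecture on Serre fibrations holds for closed surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a completely regular map of metric spaces whose fibres are compact surfaces is a locally trivial bundle. No assumption is made on the base. Consequently, a Serre fibration of metric spaces with locally path connected base and with all fibres homeomorphic to a closed surface is locally trivial, as conjectured by Ščepin. Over infinite-dimensional ANR bases, earlier work gave only the existence of sections.

## 1. Introduction

Ščepin conjectured that a Serre fibration over a locally arcwise connected metric base is locally trivial if all its fibres are homeomorphic to one manifold of dimension $n\le4$ (see [S, DS, BCS]). The best previous results that I know are the following.

* The case $n=1$ follows from the work of Whitney [W]; see also Repovš, Semenov and Ščepin [RSS].
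* For $n=2$, Hamstrom and Dyer [DH, HD] proved local triviality over complete **finite-dimensional** bases.
* For $n=2$ and ANR bases of any dimension, Brodsky [B] constructed local sections. Brodsky, Chigogidze and Ščepin [BCS] treated Serre fibrations of locally connected compacta over an ANR. They proved that sections over closed sets extend to neighbourhoods, and that a global section exists under further homotopical hypotheses. Their paper [BCS3] obtains local sections for $n=3$.

We prove local triviality itself for $n=2$, with no dimension, compactness or ANR hypothesis on the base.

A map $p:E\to B$ of metric spaces is *completely regular* if for each $b\in B$ and $\varepsilon>0$, and all $b'$ close enough to $b$, some homeomorphism $p^{-1}(b)\to p^{-1}(b')$ moves every point less than $\varepsilon$. Throughout, $M$ is a compact surface, possibly with boundary.

**Theorem A.** *Every completely regular map of metric spaces with fibres homeomorphic to $M$ is a locally trivial bundle.*

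**Theorem B.** *Let $p:E\to B$ be a Serre fibration of metric spaces with all fibres homeomorphic to $M$. Then $p$ is locally trivial in each of the following cases:*

1. *$M$ is closed and $B$ is locally path connected;*
2. *$p$ is proper, $E$ is locally path connected, and $B$ is $LC^1$.*

Case 1 is Ščepin's conjecture for closed surfaces. Case 2 allows boundary and contains the hypotheses of both main theorems of [BCS]. Noncompact fibres and the dimensions $n=3,4$ are not treated here.

**Corollary C.** *Let $p$ be as in Theorem A or B.*

1. *Every section over a closed subset of $B$ extends to a neighbourhood.*
2. *Let $M$ be closed and connected, and let $B$ be a simply connected ANR. If $\chi(M)<0$, or if $\chi(M)=0$ and $H^2(B;\mathbb Z)=0$, then $E\cong B\times M$ over $B$.*

Part 1 removes the ANR and compactness hypotheses from [BCS, Theorem 4.4] for closed fibres. Part 2 gives a global product structure where [BCS, Theorem 4.9(b),(c)] gives one section.

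**Corollary D.** *For every metric space $X$, the map $\operatorname{Emb}(M,X)\to\operatorname{Emb}(M,X)/\operatorname{Homeo}(M)$ is a locally trivial principal bundle.*

Here embeddings are topological and carry the uniform topology. The quotient is the space of copies of $M$ in $X$ with the Fréchet metric; compare [Dr, §7].

### Quoted results

The proofs of Theorems A and B use classical plane and continuum topology [Ku] and the following three theorems.

**Radó's theorem** [Po, Theorem 2.11]. If parametrized Jordan curves in the plane converge uniformly to a parametrized Jordan curve, then the normalized Riemann maps of their interiors converge uniformly on the closed disc.

**Siebenmann's theorem** [Si, Corollary 6.14]. Let $p:E\to B$ be a proper map of metric spaces whose fibres are compact manifolds. Suppose each point of $E$ has a *product neighbourhood*, that is, an open neighbourhood homeomorphic over $B$ to some $N\times W$ with $N$ open in $B$. Then $p$ is locally trivial.

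**The Hamstrom–Dyer theorem** [HD]. Let $M_n\to M_0$ in the Hausdorff metric, all these sets being fibres of a map of metric spaces and homeomorphic to $M$. Suppose the convergence is *0-regular*: whenever $x_n,y_n\in M_n$ have a common limit, they are eventually joined in $M_n$ by paths whose diameters tend to $0$. Then there are homeomorphisms $M_0\to M_n$ converging uniformly to the inclusion.

### Outline

The main task is to choose a spanning arc continuously in a family of discs (§§3–5). The arc is an intersection of nested open "channels", each carrying an approximate parameter $t$. Cross-cuts of a channel are linearly ordered, and respecting an order is a convex condition on a function. So local choices can be combined by a partition of unity of any multiplicity, and the dimension of the base plays no role. In §6 we cut along such arcs to trivialize families of discs, and in §7 we reduce surfaces to discs.

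The proof borrows four classical ideas: Whitney's size functions [W], Lebesgue's straightening of a function to a monotone one, the convex-hull picture of laminations of a disc, and Kirby's torus trick [Ki].

## 2. Preliminaries

### Families

Let $B$ be a metric space and $I=[0,1]$. A *family* is a set $E\subset B\times\ell^2$ whose projection to $B$ is completely regular with compact surface fibres. The projection is then proper. For $X\subset E$ we write $X_b$ for its fibre. Paths, continua and components are always taken within single fibres.

Let $b_n\to b$. Every sequence of continua in $E_{b_n}$ has a subsequence converging to a continuum in $E_b$. Conversely, every path or continuum in $E_b$ is a limit of paths or continua in $E_{b_n}$. Finitely many of their points, such as endpoints, may be prescribed, provided they converge correctly: apply small homeomorphisms and add short paths. We call this *transport*. Two consequences are:

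* for open $U$, lying in the same component of $U$ is an open relation in $U\times_BU$;
* for closed $A$ and $Z$, the union of the components of $A$ that meet $Z$ is closed.

A *tolerance* is a positive continuous function on $B$. In formulas it is evaluated at the relevant base point. Partitions of unity give the following principle.

**(U)** Suppose a statement about $(b,\eta)$ persists when $\eta>0$ decreases, and near each point of $B$ it holds for some fixed $\eta$. Then it holds for all $(b,\eta(b))$ for some tolerance $\eta$.

Fix a dense sequence $q_k$ in $\ell^2$, and for compact $C\subset\ell^2$ put
$$\omega(C)=\sum_k 2^{-k}\bigl(1+d(q_k,C)\bigr)^{-1}.$$
This Whitney function is continuous and strictly increasing under inclusion.

### Discs and channels

Through §6, $D$ is a family of closed discs. The union $\partial D$ of their boundaries is given with a trivialization $\partial D\cong B\times S^1$. Two points of $S^1$ define sections $e_0,e_1$, the *ends*. The two closed arcs between them define the *sides* $S_-,S_+$. A *traverse* is a path from $e_0$ to $e_1$.

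We use these standard facts about a single disc, together with boundary bumping for continua.

* **(P1)** A continuum meeting both sides meets every continuum containing both ends.
* **(P2)** Let $Z_1,Z_2$ be closed, and let every component of $Z_1\cap Z_2$ meet the boundary. If two points outside $Z_1\cup Z_2$ are separated by neither set, they are not separated by the union.
* **(P3)** Two continua covering the disc have connected intersection.
* **(P4)** If no component of a compact set meets both sides, some traverse misses it.

Here (P2) is Janiszewski's theorem, applied after adding the boundary and exterior of the disc to both sets. For (P4), split the set into two disjoint closed parts, each missing one side, and apply (P2).

For closed $A\subset D$, let $A^*$ be the union of the components of $A$ meeting $\partial D$. It is closed. A *channel* is an open set $G\subset D$ with connected fibres, containing both ends, such that $(D\setminus G)^*=D\setminus G$.

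Suppose $H$ is open and contains a traverse in every fibre. Let $H_0$ be the union of its components containing the ends, and put
$$\langle H\rangle=D\setminus(D\setminus H_0)^*.$$
This fills the holes of $H_0$. It is a channel containing every traverse in $H$.

**Lemma 2.1.**
(a) *If a closed set $Z=Z^*$ misses $H$, it misses $\langle H\rangle$. If it misses $\overline H$, it misses $\overline{\langle H\rangle}$.*

(b) *Suppose a set of traverses is open in the uniform topology and has a member in each fibre of a channel $G$. Then it has a member in each fibre of some channel $G_1$ with $\overline{G_1}\subset G$.*

*Proof.* (a) The first claim is immediate. For the second, a point $x\in Z$ lies on a continuum that meets $\partial D$ and misses $\overline H$. By transport, so do all points near $x$.

(b) By transport and (U), for some tolerance $\eta$ each fibre of $H=\{x:d(x,D\setminus G)>\eta\}$ contains a member. Take $G_1=\langle H\rangle$. ∎

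### Barriers

Let $V$ be a connected open subset of one disc, containing both ends. A *barrier* is a path connected, relatively closed subset of $V$ that meets every traverse in $V$.

Let $C,C'$ be disjoint barriers. If one traverse met $C$ first and another met $C$ last, splicing them through $C$ would give a traverse missing $C'$. So one of the two barriers is met first by all traverses, and the other is met last by all. Write $C<C'$ if $C$ is met first. Each of the following is equivalent to $C<C'$:

* a path in $V\setminus C'$ joins $e_0$ to $C$;
* a path in $V\setminus C$ joins $C'$ to $e_1$.

This linearly orders any disjoint collection of barriers. The order is unchanged if the barriers are enlarged and remain disjoint.

Let $\mathcal Q$ be a collection of disjoint connected open subsets of $V$, each containing a barrier. Any two barriers in one member lie in a third barrier in that member, so $\mathcal Q$ is linearly ordered. Write $Q(x)$ for the member containing $x$, and $x\preceq y$ if $Q(x)\le Q(y)$.

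For a closed set $A$, call a traverse $\gamma$ in $V$ *$A$-ordered* if $\gamma\cap A\subset\bigcup\mathcal Q$, and $\gamma(r)\preceq\gamma(r')$ whenever $r\le r'$ and both points lie in $A$.

**Lemma 2.2.** *Suppose some traverse $\gamma_0$ in $V$ satisfies $\gamma_0\cap A\subset\bigcup\mathcal Q$. Let $c_1,\dots,c_m$ ($m\ge0$) be disjoint barriers, each contained in a member of $\mathcal Q$ or disjoint from $A$. Then there is an $A$-ordered traverse $\gamma$ for which every $\gamma^{-1}(c_k)$ is an interval.*

*Proof.* To *shortcut* a traverse along a barrier $C$ is to replace its part between the first and last visits to $C$ by a path in $C$. This makes the preimage of $C$ an interval. It preserves that property for barriers disjoint from $C$ or containing $C$.

Only finitely many members $Q_j$ meet $\gamma_0\cap A$ or contain some $c_k$. Choose barriers $C_j\subset Q_j$ containing $\gamma_0\cap A\cap Q_j$ and all $c_k\subset Q_j$. Shortcut along the $C_j$, and then along the $c_k$ contained in them. The resulting traverse visits each $C_j$ during one interval and meets $A$ only in $\bigcup C_j$, so it is $A$-ordered. Finally shortcut along the remaining $c_k$. This adds no point of $A$. ∎

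## 3. Straightening

A continuous $t:D\to I$ is *normalized* if $t(e_0)=0$ and $t(e_1)=1$. It is *monotone* if, in addition, its level sets in each fibre are connected. Its sublevel and superlevel sets are then connected too, and each level set meets both sides.

A traverse $\gamma$ is *$\varepsilon$-monotone* for $t$ if $t(\gamma(r))<t(\gamma(r'))+\varepsilon$ whenever $r\le r'$. A pair $(G,t)$ is *taut* if $G$ is a channel, $t$ is monotone, and every $G_b$ contains $\varepsilon$-monotone traverses for every $\varepsilon>0$.

A *window* on a channel $G$ consists of an upper semicontinuous $f:G\to\mathbb R$ and a lower semicontinuous $F:G\to\mathbb R$ with
$$f<F,\qquad f\le1,\qquad F>0,\qquad f(e_0)<0,\qquad F(e_1)>1,$$
such that each $G_b$ contains an *admissible* traverse $\gamma$, meaning that
$$f(\gamma(r))<F(\gamma(r'))\quad\text{whenever } r\le r'.$$
Admissibility is an open condition on traverses.

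A number $s$ is *$\rho$-compatible* with a point $x$ if every continuum joining $x$ to $\partial D$ contains a point $y\in G$ with
$$f(y)-\rho\le s\le F(y)+\rho .$$

**Lemma 3.1.** *Given a window on $G$ and a tolerance $\rho$, there is a taut pair $(G',t)$ with $\overline{G'}\subset G$ such that $t(x)$ is $\rho$-compatible with $x$ for all $x\in G'$.*

*Proof.* For continuous $g$ on $D$ define
$$g^\uparrow(x)=\min_{C\ni e_0,x}\ \max_C g,\qquad g^\downarrow(x)=\max_{C\ni x,e_1}\ \min_C g,$$
where $C$ ranges over continua. By compactness and transport, the extrema are attained and both functions are continuous. Clearly $g^\downarrow\le g\le g^\uparrow$.

*Step 1: continuous bounds.* By Lemma 2.1, choose a channel $G_1$ with $\overline{G_1}\subset G$ containing an admissible traverse in every fibre. We may take these traverses to reach $e_1$ only at the end. Truncate $f,F$ to $[-1,2]$, redefine them to be $-1$ and $2$ off $\overline{G_1}$, and reset $f(e_1)=1$. This preserves semicontinuity and admissibility.

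As $\eta\downarrow0$, the continuous functions
$$f_\eta(x)=\sup_y\bigl(f(y)-d(x,y)/\eta\bigr),\qquad F_\eta(x)=\inf_y\bigl(F(y)+d(x,y)/\eta\bigr)$$
converge monotonically to $f$ and $F$. By compactness, transport and (U), there is a tolerance $\eta$ such that $f_\eta<F_\eta$, $F_\eta>0$, $f_\eta(e_0)<0$, and each fibre of $G_1$ contains a traverse admissible for $(f_\eta,F_\eta)$.

Put $f'=\max(0,f_\eta)$ and $F'=F_\eta$. Then $f'$ is normalized, $f\le f'<F'\le F$, and these traverses are admissible for $(f',F')$.

*Step 2: nearly monotone traverses.* By Lemma 2.1(b), some closed $X\subset G_1$ contains a traverse admissible for $(f',F')$ in every fibre. Choose a continuous $g\ge f'$, equal to $f'$ on $X$ and to $2$ off $G_1$. Set
$$v=\min(g^\uparrow,F',1).$$
Then $v$ is normalized and $f'\le v\le F'$.

Let $\gamma\subset X_b$ be admissible. Then $g^\uparrow(\gamma(r))\le\max_{[0,r]}f'\circ\gamma\le\min(F'(\gamma(r)),1)$, so $v=g^\uparrow$ on $\gamma$. For $y\in\gamma$, a continuum realizing $g^\uparrow(y)$ therefore joins $e_0$ to $y$ inside $G_1\cap\{v\le v(y)\}$.

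Fix $m\geq1$. For $0\le k\le m$, let $y_k$ be the last point of $\gamma$ with $v\le k/m$, and put $y_{-1}=e_0$. The points $y_{k-1},y_k$ are joined in $G_1\cap\{v\ge(k-1)/m\}$ along $\gamma$. They are also joined in $G_1\cap\{v\le k/m\}$ through $e_0$. Since $G_1$ is a channel, (P2) shows that they are joined by a path in
$$G_1\cap\{(k-2)/m<v<(k+1)/m\}.$$
Concatenation gives a $3/m$-monotone traverse for $v$ in $(G_1)_b$.

*Step 3: a monotone function.* Put $w=v^\uparrow$ and $t=w^\downarrow$. Both are normalized. In each fibre, $\{w\le s\}$ is the component of $\{v\le s\}$ containing $e_0$, so $\{w<s\}$ is connected. Likewise $\{t\ge s\}$ is a component of $\{w\ge s\}$. Being a component of the complement of a connected set, it has connected complement $\{t<s\}$. Hence $\{t\le s\}$ is connected too, and $t$ is monotone by (P3).

The definitions show that, within a fibre, $w$ is locally constant where $w>v$. Similarly $t$ is locally constant where $t<w$, and also wherever $w$ is locally constant. Thus
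$$t\text{ is locally constant, within each fibre, on }\{t\ne v\}.\tag{3.1}$$
Along an $\varepsilon$-monotone traverse for $v$ we have $v-\varepsilon<t\le w<v+\varepsilon$. Such a traverse is therefore $3\varepsilon$-monotone for $t$.

*Step 4: the channel.* Put $H=G_1\cap\{|t-v|<\rho\}$ and $G'=\langle H\rangle\subset G_1$. By Steps 2 and 3, $(G',t)$ is taut.

For $x\in H_0$, compatibility holds with $y=x$. Any other $x\in G'_b$ lies in a component $C$ of $D_b\setminus H_0$ that misses $\partial D_b$, and $C\subset G_1$. The frontier of $C$ in $D_b$ is connected by (P3), and $|t-v|=\rho$ on it. By (3.1), $t$ is constant on this frontier. Since all level sets of $t$ are connected and reach $\partial D_b$, it is constant on $C$.

A continuum joining $x$ to $\partial D_b$ meets the frontier of $C$ at some $y$. Then $|t(x)-v(y)|=\rho$ and $f(y)\le v(y)\le F(y)$, as required. ∎

## 4. Separating two closed sets

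This section contains the main step.

**Proposition 4.1.** *Let $(G,t)$ be taut and $\varepsilon$ a tolerance. Let $A_0,A_1\subset D$ be disjoint closed sets that miss the ends and satisfy $A_i=A_i^*$. Then there are a taut pair $(G',t')$ and a tolerance $\rho$ such that $\overline{G'}\subset G$, $|t'-t|<\varepsilon$ on $G'$, and*
$$|t'(x_0)-t'(x_1)|\ge\rho\qquad\text{whenever }x_0\in A_0\cap G'_b,\ x_1\in A_1\cap G'_b .$$

We first need a way to enlarge closed sets so that they vary continuously. Call a closed set $Z\subset D$ *continuous* if, whenever $b_n\to b$, every point of $Z_b$ is a limit of points of $Z_{b_n}$.

**Lemma 4.2.** *Let $S$ be a side, $Z$ a nonempty closed set, and $\delta$ a tolerance. Call a continuum* allowed *if it meets $S$, misses $Z$, and has $t$-oscillation less than $\delta$. If a closed set $W$ is covered by allowed continua, then there is a collection of allowed continua, closed under limits, whose union $W'$ contains $W$ and for which $W'\cup S$ is continuous.*

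*Proof.* For allowed $C$ put
$$\mu(C)=\omega(C)+\frac1{d(C,Z)}+\frac1{\delta-\operatorname{osc}_Ct}.$$
This is continuous and strictly increasing under inclusion. By transport, $x\mapsto\inf\{\mu(C):x\in C\}$ is upper semicontinuous. It is finite on $W$, so by properness it is less than some continuous function $r(b)$ on $W$.

Take all allowed $C$ with $\mu(C)\le r$. This collection is closed under limits and covers $W$. Let $C$ be a member and $x\in C\setminus S$. By boundary bumping, proper subcontinua of $C$ meeting $S$ come arbitrarily close to $x$. They have $\mu<r$, so their transports to nearby fibres belong to the collection. This proves continuity. ∎

*Proof of Proposition 4.1.* Put $\delta=\varepsilon/23$ and $A=A_0\cup A_1$. Choose open sets $O_i\supset A_i$ whose closures are disjoint and miss the ends. Call a set *small* if it lies in a member of the open cover
$$O_0,\qquad O_1,\qquad D\setminus(A\cup\overline{O_0}),\qquad D\setminus(A\cup\overline{O_1}).$$
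A small set misses one of $O_0,O_1$. Moreover, it either lies in some $O_i$ or misses $A$.

Write $D\setminus G=L\sqcup R$, where $L$ and $R$ are the unions of the components meeting $S_-$ and $S_+$ respectively. They are closed, and disjoint by (P1).

**Step 1: the left bank.** We claim that $L$ is covered by continua that meet $S_-$, miss $R\cup S_+$, and have $t$-oscillation less than $\delta$.

Let $x\in L_b$ and $s=t(x)$. Choose $y\in S_-$ in the level continuum $T=\{t=s\}_b$, and a $\delta/2$-monotone traverse $\gamma$ in $G_b$. By (P1), no component of $D_b\setminus\gamma$ meets both $L\cup S_-$ and $R$. By boundary bumping, each of $x,y$ is thus joined to $\gamma$ by a continuum in $T\setminus R$. Between two points of level $s$, the path $\gamma$ stays in $\{|t-s|<\delta/2\}$.

So $x$ and $y$ lie in one component of the open set $\{|t-s|<\delta/2\}\setminus R$. A path in this component from $x$ to $S_-$ can be pushed off the boundary arc $S_+$. This proves the claim.

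Lemma 4.2 gives a closed collection $\mathcal L$ of such continua, with union $L'\supset L$, such that $\hat L=L'\cup S_-$ is continuous.

**Step 2: the right bank.** Let $U$ be the union of the continua that meet $S_+$, miss $\hat L$, and have $t$-oscillation less than $2\delta$. It is open by transport. We claim $R\subset U$.

Let $x\in R_b$ and $s=t(x)$, and choose $y\in(S_+)_b$ with $t(y)=s$. In this fibre put $J=\{|t-s|\ge\delta\}$, and let $L''$ be the union of the members of $\mathcal L$ that meet $J$. Apply (P2) to $L'$ and $J\cup L''$:

* their intersection is $L''$, all of whose components meet the boundary;
* $L'$ misses the connected set $R\cup S_+$;
* $J\cup L''$ misses the connected set $\{t=s\}$.

Hence $x$ and $y$ are joined outside $L'\cup J$. Pushing the path off $S_-$ proves the claim.

Call a path *$s$-good* if it is small, misses the ends, lies in $\{|t-s|<\delta\}$, and terminates on $\hat L$. For each $(b,s)\in B\times I$ there is an $s$-good path starting in $U_b$. Indeed, take a path from $S_+$ to $S_-$ in $\{|t-s|<\delta\}$ missing the ends, stop it at its first point of $\hat L$, and keep a short terminal piece.

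Since $\hat L$ is continuous, good paths can be transported to all nearby $(b,s)$. By compactness of $I$ and (U), there is a tolerance $\eta$ such that for every $(b,s)$ some $s$-good path in $D_b$ starts in the closed set
$$W=\{x:d(x,D\setminus U)\ge\eta\}.$$
Apply Lemma 4.2 to $R\cup W$, with side $S_+$, forbidden set $\hat L$, and tolerance $2\delta$. We get a collection $\mathcal R$ with union $R'\supset R\cup W$ such that $\hat R=R'\cup S_+$ is continuous.

Now $L'\cap\hat R=R'\cap\hat L=\emptyset$. By (P2), both ends lie in one component $V_b$ of $D_b\setminus(L'\cup R')$. These components form a channel $V\subset G$.

**Step 3: crossings and gates.** A *crossing* is a path $c$ from $\hat L$ to $\hat R$ with $c((0,1))\subset V$.

Any continuum meeting $\hat L$ and $\hat R$ can be extended to meet both sides by adding at most one member of $\mathcal L$ and one of $\mathcal R$. These members miss $V$. By (P1) we obtain two facts:

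* for every crossing $c$, the set $c\cap V$ is a barrier in $V_b$, which we also denote by $c$;
* **(†)** a connected subset of $D_b\setminus(\hat L\cup\hat R)$ whose closure meets both $\hat L$ and $\hat R$ lies in $V_b$.

By (†), each $s$-good path starting in $W$ contains a crossing. So for every $(b,s)$ there is a small crossing in $\{|t-s|<\delta\}_b$. We call it a *gate at level $s$*.

The extension of this gate to both sides lies in $\{|t-s|<3\delta\}$. Sublevel and superlevel sets of $t$ are connected and contain $e_0$ and $e_1$ respectively. Therefore (P1) gives:
$$\text{a gate at level $s$ meets every path in $V_b$ from }\{t\le s-3\delta\}\text{ to }\{t\ge s+3\delta\}.\tag{4.1}$$

**Step 4: the order.** Let $\Lambda$ be the set of points of $V$ that lie on a crossing contained in $O_0$ or in $O_1$. Each $\Lambda_b$ is a union of components of the sets $O_i\cap V_b$. Call these components *essential*, and call $i$ their *colour*. They form a collection $\mathcal Q$ as in §2, and so define a relation $\preceq$ on $\Lambda_b$. We need three properties.

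*(a) The set $\Lambda$ is open, and $\preceq$ is open in $\Lambda\times_B\Lambda$.*

Split a crossing through $x$ into two paths starting at $x$. Transport them to start at a nearby point and to end on $\hat L$ and $\hat R$, which is possible because these sets are continuous. Stop each path at its first point of its target set. This gives a crossing through the nearby point, in an arbitrarily small neighbourhood of the original crossing. So $\Lambda$ is open.

The condition $Q(x)=Q(y)$ is open. If $Q(x)<Q(y)$, some path in $V$ from $e_0$ to $x$ misses a crossing through $y$ contained in some $O_i$. Transporting the path and the crossing gives $x'\preceq y'$ for all nearby pairs.

*(b) If $x\preceq y$ and $x,y$ have different colours, then $t(x)<t(y)+6\delta$.*

Suppose not, and take a gate $c$ at level $(t(x)+t(y))/2$. Choose barriers $C\subset Q(x)$ and $C'\subset Q(y)$ through $x$ and $y$. Being small, $c$ misses one of them. Suppose it misses $C$; the other case is symmetric.

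By (4.1), every path in $V$ from $e_0$ to $x$ meets $c$, so $c<C$. Since $C<C'$, some path in $V\setminus C$ joins $y$ to $e_1$. By (4.1) this path meets $c$, so $C<c$. This is a contradiction.

*(c) Put $Y=(A\cap V)\setminus\Lambda$. Every fibre of $V\setminus Y$ contains a traverse, and $\langle V\setminus Y\rangle\subset V\setminus Y$.*

The set $Z=(D\setminus V)\cup Y$ is closed. Also $Z=Z^*$, by boundary bumping, because $A=A^*$, $V$ is a channel, and $Y$ is a union of components of $A\cap V$. By (P4) and Lemma 2.1, it suffices to exclude a continuum $C\subset Z_b$ meeting both sides.

Such a $C$ meets $\hat L$ and $\hat R$ in disjoint closed sets. So some component $\Gamma$ of $C\setminus(\hat L\cup\hat R)$ has closure meeting both. By (†), $\Gamma\subset V$, and hence $\Gamma\subset Y$. Thus $\overline\Gamma$ lies in one $A_i$, and $\Gamma$ lies in one component of $O_i\cap V_b$. Take short paths in $O_i$ from $\Gamma$ to $\hat L$ and to $\hat R$, stopped at first contact, and join them within that component. This gives a crossing in $O_i$ through a point of $Y$, which is impossible.

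**Step 5: an order-preserving function.** In a given fibre take gates at the levels $2k\delta\in I$, $k\in\mathbb Z$. They are disjoint. By (c) and Lemma 2.2, there is an $A$-ordered traverse $\gamma$ visiting each gate during one interval.

This traverse is $8\delta$-monotone. Otherwise $t(\gamma(r))\ge t(\gamma(r'))+8\delta$ for some $r<r'$. By (4.1), one of the gates is then visited before $r$ and after $r$, but not at $r$.

By (a), being $A$-ordered and $8\delta$-monotone is an open condition. By Lemma 2.1 and (c), there is a channel $G_1$ with $\overline{G_1}\subset V\setminus Y$ containing such a traverse in every fibre. Choose an open set $N$ with
$$A\cap\overline{G_1}\subset N\subset\overline N\subset\Lambda .$$
Let $\mathcal P$ be the set of pairs $(x,y)\in\overline N\times_B\overline N$ of different colours with $x\preceq y$. It is closed by (a), since for points of different colours exactly one of $x\preceq y$ and $y\preceq x$ holds.

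We claim there are a continuous $\sigma:\overline N\to I$ and a tolerance $\rho\le\delta$ with
$$|\sigma-t|<13\delta,\qquad \sigma(y)-\sigma(x)\ge5\rho\quad\text{for }(x,y)\in\mathcal P.\tag{4.2}$$

First fix $b$. The compact set $(\overline N)_b$ meets only finitely many essential components $Q_1<\dots<Q_m$. Let $M_j$ be the maximum of $t$ over the sets $\overline N\cap Q_i$ for which $i<j$ and $Q_i,\dots,Q_j$ are not all of one colour. Put $M_j=0$ if there is no such $i$.

Using (b) at most twice gives $M_j<t(y)+12\delta$ for $y\in Q_j$. If $i<j$ and $Q_i,Q_j$ have different colours, then $\max(t(x),M_i)\le M_j$ for all $x\in\overline N\cap Q_i$. Hence the function
$$\sigma_b(y)=\frac{\max(t(y),M_j)+j\delta/m}{1+13\delta}\qquad(y\in\overline N\cap Q_j)$$
takes values in $I$, satisfies $|\sigma_b-t|<13\delta$, and has $\sigma_b(x)<\sigma_b(y)$ on $\mathcal P_b$.

Extend $\sigma_b$ to a map $\overline N\to I$. Since $\overline N$ and $\mathcal P$ are proper over $B$, these strict inequalities persist over a neighbourhood of $b$. They are also preserved by convex combinations. A partition of unity on $B$ therefore gives $\sigma$, and (U) gives $\rho$.

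**Step 6: conclusion.** For $x\in A\cap G_1$ put
$$f_0(x)=\inf\{\sigma(z):z\in N,\ x\preceq z\},\qquad F_0(x)=\sup\{\sigma(z):z\in N,\ z\preceq x\}.$$
By (a), $f_0$ is upper and $F_0$ is lower semicontinuous. We have $f_0\le\sigma\le F_0$, and $f_0(x)\le F_0(y)$ whenever $x\preceq y$. Moreover,
$$f_0(y)-F_0(x)\ge5\rho\quad\text{if $x\preceq y$ have different colours.}\tag{4.3}$$
To see this, let $z\preceq x\preceq y\preceq z'$. If $z,z'$ have different colours, apply (4.2) to $(z,z')$. Otherwise apply it twice, through whichever of $x,y$ has the other colour.

On $G_1\setminus A$ put $f=t-21\delta$ and $F=t+21\delta$. On $G_1\cap A$ put
$$f=\max(t-21\delta,\ f_0-\rho),\qquad F=\min(t+21\delta,\ F_0+\rho).$$
This is a window. The semicontinuity and the pointwise conditions are immediate. For admissibility, let $x$ come no later than $y$ on a traverse from Step 5. Then $t(x)<t(y)+8\delta$, and, whenever the terms are defined,
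$$f_0(x)<t(y)+21\delta,\qquad t(x)-21\delta<F_0(y),\qquad f_0(x)\le F_0(y).$$
Thus $f(x)<F(y)$.

Apply Lemma 3.1 with tolerance $\rho$ to obtain $(G',t')$. Testing compatibility on the level set of $t$ through $x\in G'$ gives $|t'(x)-t(x)|\le22\delta<\varepsilon$.

For $x_i\in A_i\cap G'_b$, test compatibility on the component of $A_i$ through $x_i$. This gives $y_i\in A_i\cap G_1$ with
$$f_0(y_i)-2\rho\le t'(x_i)\le F_0(y_i)+2\rho .$$
By (4.3), $|t'(x_0)-t'(x_1)|\ge\rho$. ∎

## 5. Continuous families of arcs

A *spanning arc* is an embedding $\alpha:B\times I\to D$ over $B$ that runs from $e_0$ to $e_1$ and meets $\partial D$ only at its endpoints.

**Theorem 5.1.** *Given a window on a channel $G$ and a tolerance $\rho$, there is a spanning arc $\alpha$ in $G$ such that $s$ is $\rho$-compatible with $\alpha(b,s)$ for all $(b,s)$.*

*Proof.* There is a sequence of pairs $(A_0^n,A_1^n)$ as in Proposition 4.1 such that any two distinct points of a fibre, other than the ends, lie in $A_0^n$ and $A_1^n$ respectively for some $n$. Namely, for disjoint sets $T_0,T_1\subset\ell^2$ that are finite unions of closed balls with centres $q_j$ and rational radii, and for $k\ge1$, take
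$$A_i=\{(b,x)\in D:\ x\in T_i,\ \|x-e_0(b)\|\ge1/k,\ \|x-e_1(b)\|\ge1/k\}^* .$$
This works because the two points can be joined to the boundary by disjoint arcs missing the ends.

Let $(G_0,t_0)$ be given by Lemma 3.1 with tolerance $\rho/2$, and put $\rho_0=\min(\rho,1)$. Given $(G_{n-1},t_{n-1})$, remove from $G_{n-1}$ the points of $\partial D$ at distance at least $1/n$ from both ends of their fibre. The pair remains taut, since traverses can be pushed inward. Then apply Proposition 4.1 to $(A_0^n,A_1^n)$ with
$$\varepsilon=2^{-n-2}\min(\rho_0,\dots,\rho_{n-1}).$$
This gives $(G_n,t_n)$ and $\rho_n$.

The set $K=\bigcap G_n=\bigcap\overline{G_n}$ is closed. Each $K_b$ is a continuum meeting $\partial D_b$ exactly in the ends. On $K$ the $t_n$ converge uniformly to a function $t$, and $|t-t_n|\le\rho_n/4$. Hence $t$ is injective on $K_b\setminus\{e_0,e_1\}$.

It is in fact injective on $K_b$. Suppose $t(x)=0$ for some $x\ne e_0$. Take small disjoint nondegenerate subcontinua of $K_b$ at $x$ and at $e_0$. Their images are nondegenerate intervals containing $0$, which contradicts the injectivity just proved. The same argument applies at $e_1$.

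Thus $(b,x)\mapsto(b,t(b,x))$ is a proper continuous bijection $K\to B\times I$, hence a homeomorphism. Let $\alpha$ be its inverse. Compatibility follows from $|t-t_0|\le\rho/4$. ∎

## 6. Families of discs are trivial

**Theorem 6.1.** *Every homeomorphism $h:B\times\partial I^2\to\partial D$ over $B$ extends to a homeomorphism $B\times I^2\to D$ over $B$.*

We cut repeatedly along spanning arcs. To force the pieces to become small, we compare them with convex plane figures.

A *model* for $D$ is a continuous map $\kappa:\partial D\to\mathbb R^2$ that embeds each $\partial D_b$ as a strictly convex curve. The *shadow* of $Q\subset D_b$ is
$$[Q]=\operatorname{conv}\kappa(Q\cap\partial D_b).$$
By (P1), disjoint continua have unlinked traces on the boundary. By strict convexity, their shadows are disjoint. Let $c(s)=(1-s)\kappa(e_0)+s\kappa(e_1)$ be the chord between the ends.

**Lemma 6.2.** *Let $A=A^*$ be closed, $O\supset A$ open, and $\eta$ a tolerance. There is a spanning arc $\alpha$ such that $d(c(s),[Q])\le\eta$ whenever $\alpha(b,s)\in A$ and $Q$ is the component of $O_b$ containing $\alpha(b,s)$.*

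*Proof.* Let $\mathcal Q_b$ consist of the components of $O_b$ that meet both sides. Each contains a barrier in $D_b$. Their union $\Lambda$ over all $b$ is open by transport. The closed set $Y=A\setminus\Lambda$ satisfies $Y=Y^*$, and none of its components meets both sides. By (P4) and Lemma 2.1, $G=\langle D\setminus Y\rangle$ is a channel missing $Y$. By Lemma 2.2, each $G_b$ contains an $A$-ordered traverse.

For $z_\pm\in S_\pm\setminus\{e_0,e_1\}$, let $s(z_-,z_+)$ be the parameter at which the segment $[\kappa(z_-),\kappa(z_+)]$ meets $c$. It is continuous, and it increases as either point moves towards $e_1$. For $x\in\Lambda$, let $f_0(x)$ and $F_0(x)$ be its infimum and supremum over $z_\pm\in Q(x)$. These functions have the following properties.

* By transport, $f_0$ is upper and $F_0$ is lower semicontinuous.
* The segment $c([f_0(x),F_0(x)])$ lies in the closure of $[Q(x)]$.
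* If $e_0\in\Lambda$ then $f_0(e_0)=0$. If $e_1\in\Lambda$ then $F_0(e_1)=1$.
* If $x\preceq y$ then $f_0(x)\le F_0(y)$.

For the last property, suppose $Q(x)<Q(y)$. In each of these components choose a path joining the sides and missing the ends. Both sides are traverses, so both meet the first path before the second. The monotonicity of $s(z_-,z_+)$ gives the inequality.

For a tolerance $\rho\le1$, we therefore get a window on $G$ by taking $(f,F)=(f_0-\rho,F_0+\rho)$ on $A$ and $(f,F)=(-1,2)$ elsewhere. Apply Theorem 5.1, and test compatibility on the component of $A$ through $\alpha(b,s)$. This shows that $s$ is within $2\rho$ of the interval $[f_0,F_0]$ belonging to $Q$. It remains to take $\rho$ small enough. ∎

A spanning arc cuts $D$ into two sets $D^\pm$, whose fibres are the discs bounded by $S_\pm\cup\alpha$. They are again families with trivialized boundary. Indeed, for $b_n\to b$, pull the curves back to $D_b$ by small homeomorphisms and apply Radó's theorem.

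We give $D^\pm$ a model $\kappa^\pm$, equal to $\kappa$ on $S_\pm$, by bending the chord slightly outward:
$$\kappa^\pm(\alpha(b,s))=c(s)+\theta\,s(1-s)\bigl(\kappa(z_\mp)-c(\tfrac12)\bigr).$$
Here $z_\mp$ is a section of $S_\mp\setminus\{e_0,e_1\}$, and $\theta\le1$ is a tolerance so small that the added term has norm at most $\eta$. The parabola lies inside the original convex figure, on the other side of the chord. So the new curve is strictly convex.

Let $\alpha$ be given by Lemma 6.2, and let $C\subset A\cap D^\pm_b$ be a continuum lying in the component $Q$ of $O_b$. Neighbourhoods of convex sets are convex, so
$$\text{the shadow of $C$ in $D^\pm$ lies within distance $2\eta$ of $[Q]$.}\tag{6.1}$$

*Proof of Theorem 6.1.* Let $\mathcal P_1=\{I^2\}$. Obtain $\mathcal P_{n+1}$ by bisecting all rectangles of $\mathcal P_n$, vertically and horizontally in turn. We extend $h$ successively over the cutting segments. Thus each $P\in\mathcal P_n$ determines a disc family $D(P)$, called a *cell*, bounded by $h(B\times\partial P)$. The initial cell has the unit circle as model, and later cells receive models $\kappa_P$ by the rule above.

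*Tasks.* Choose continuous functions $u_1,u_2,\dots$ on $\ell^2$ such that, for any two disjoint compact sets, some $u_i$ equals $-2$ on the first and $2$ on the second. For a continuous $u$ on $D$ and $r>0$, put
$$A^\pm(u,r)=\{\pm u\ge r\}^*,$$
where the star refers to the original family $D$. By boundary bumping, every component of the intersection of this set with a cell meets the boundary of that cell.

Say that task $i$ is *done* at $(b,n)$ if no $D(P)_b$ with $P\in\mathcal P_n$ meets both $A^+(u_i,2)$ and $A^-(u_i,2)$. Let $W_{i,n}\subset B$ be the set where tasks $1,\dots,i$ are done at stage $n$, and let $W_{0,n}=B$. These sets are open and increase with $n$.

*The $n$-th cut.* The sets
$$B_{i,n}=\{b:d(b,B\setminus W_{i-1,n})\ge1/n\}\setminus W_{i,n}\qquad(1\le i\le n)$$
are closed and pairwise disjoint. Choose a continuous function $u^n$ on $D$ equal to $u_i$ over $B_{i,n}$, and put $r_n=2-1/n$.

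Let $\Delta_n(b)$ be the infimum of $1$ and of all distances $d([C_-],[C_+])$. Here $P$ ranges over $\mathcal P_n$, the sets $C_\pm\subset A^\pm(u^n,r_n)\cap D(P)_b$ are continua meeting $\partial D(P)_b$, and shadows are taken in $D(P)$. Limits of such continua are again such continua, and disjoint continua have disjoint compact shadows. So $\Delta_n$ is positive and lower semicontinuous.

Choose a tolerance $\eta_n<2^{-n-3}\Delta_n$. Cut every cell between the two required midpoints by Lemma 6.2, using $\eta_n$ and the intersections of the cell with
$$A=A^-(u^n,r_{n+1})\cup A^+(u^n,r_{n+1}),\qquad O=\{|u^n|>r_n\}.$$
If a component $Q$ of $O\cap D(P)_b$ meets $A^\pm(u^n,r_{n+1})$, then $\overline Q$ is a continuum in $A^\pm(u^n,r_n)$ meeting $\partial D(P)_b$. Hence (6.1) gives
$$\Delta_{n+1}(b)\ge\Delta_n(b)-4\eta_n(b)\ge(1-2^{-n-1})\Delta_n(b)\qquad\text{for }b\in B_{i,n}\cap B_{i,n+1}.\tag{6.2}$$

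*The models shrink.* Fix $b$, and regard $\kappa_P$ as a map on $\partial P$. Let $\zeta_n$ be the largest deviation of $\kappa_P$, on a side of some $P\in\mathcal P_n$, from the affine map with the same endpoint values.

On a cut made at stage $m$, the model is within $2^{-m}$ of an affine map. On $\partial I^2$ and on each of the finitely many earlier cuts, it is a fixed continuous map, and the sides of the rectangles become arbitrarily short. So $\zeta_n\to0$.

Consider the largest model distance between the endpoints of a horizontal side, and the same quantity for vertical sides. Up to an additive error $2\zeta_n$, each bisection halves one of these two quantities and does not increase the other. The directions alternate, so both tend to $0$. Thus the largest diameter of a model at stage $n$ tends to $0$.

*Every task is eventually done.* Suppose $i$ is the first task never done at $b$. Then $b\in B_{i,n}$ for all large $n$. By (6.2), $\Delta_n(b)$ is bounded away from $0$. But for all large $n$ some cell meets both sets $A^\pm(u^n,r_n)$ over $b$, so $\Delta_n(b)$ is at most the diameter of its model. This is a contradiction.

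*The cells shrink.* For each $b$, the largest diameter of a cell $D(P)_b$, $P\in\mathcal P_n$, tends to $0$. Otherwise König's lemma gives a nested sequence of cells containing two distinct points. Join these points to $\partial D_b$ by disjoint arcs, and choose $u_i$ equal to $-2$ and $2$ on these arcs. Then task $i$ is never done at $b$.

For fixed $n$ the largest diameter is continuous in $b$. So for each $b_0$ and $\varepsilon>0$, at some stage it is less than $\varepsilon$ throughout a neighbourhood of $b_0$.

For fixed $b$ and $n$, extend $h_b$ from the grid to a homeomorphism $I^2\to D_b$ taking each $P\in\mathcal P_n$ onto $D(P)_b$. As $n\to\infty$ these maps converge uniformly to a surjection $H_b$ with $H_b(P)\subset D(P)_b$ for all $P$. It is injective, because distinct points eventually lie in disjoint rectangles, whose cells are disjoint. The previous paragraph shows that $H_b(z)$ is jointly continuous in $(b,z)$. A proper continuous bijection is a homeomorphism. ∎

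## 7. Proof of Theorem A

**Reduction to families.** The map $p$ is proper. It suffices to find a continuous map $j:E\to\ell^2$ that is injective on fibres, since $(p,j)$ then embeds $E$ as a family. For separable $E$ this is clear. In general we use the following standard construction.

Let $\bigcup_m\mathcal U_m$ be a base of $B$ with each $\mathcal U_m$ discrete. Whenever $U\in\mathcal U_m$ and $p^{-1}(U)$ is covered by finitely many $1/n$-balls, list their centres as $x_{U,n,1},x_{U,n,2},\dots$, with repetitions. Over these sets $U$ put
$$j_{m,n,k}(x)=\min\bigl(1,d(p(x),B\setminus U)\bigr)\cdot\max\bigl(0,\ 1/n-d(x,x_{U,n,k})\bigr),$$
and put $j_{m,n,k}=0$ elsewhere. These countably many continuous functions separate the points of each fibre. After rescaling they define $j$.

So let $E$ be a family. Locally over $B$ it splits according to the components of a fibre, so we may assume $M$ is connected. By Siebenmann's theorem, it suffices to find a product neighbourhood of each $x\in E_{b_0}$. We shrink $B$ around $b_0$ as needed.

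**Collapsing the surroundings.** If $x$ is a boundary point of $E_{b_0}$, let $\Sigma$ be a half-disc neighbourhood of $x$, and put $k=1$. Otherwise let $\Sigma$ be a neighbourhood of $x$ that is a disc with three holes inside a coordinate disc, and put $k=4$. In both cases $E_{b_0}\setminus\Sigma$ has $k$ components. Removing open collars of the frontier of $\Sigma$ from them leaves compact connected surfaces $T_1,\dots,T_k$.

Choose a continuous function $\lambda$ on $E$ that is positive on $\Sigma$ and negative on the $T_i$. Choose homeomorphisms $g_b:E_{b_0}\to E_b$ tending to the inclusion as $b\to b_0$. For $b$ near $b_0$, define:

* $U_b$, the component of $\{\lambda>0\}_b$ containing $g_b\Sigma$;
* $K_{i,b}$, the component of $E_b\setminus U_b$ containing $g_bT_i$.

These are exactly the components meeting fixed small balls about interior points of $\Sigma$ and $T_i$. By §2, $U$ is open and the $K_i$ are closed. The $K_i$ are disjoint, being separated by $g_b\Sigma$.

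Put $\Omega=E\setminus\bigcup K_i$. Its fibres are connected, and each $K_{i,b}$ is a continuum containing everything beyond the $i$-th collar. By the classification of simply and doubly connected plane regions, $\Omega_b$ is $g_b\Sigma$ with half-open collars attached along its frontier. Collapsing each $K_{i,b}$ to a marked point therefore gives a surface $\hat E_b$. It is a disc with one marked boundary point if $k=1$, and a sphere with four marked points if $k=4$.

To realize this collapse in $B\times\ell^2$, let $\phi=d(\cdot,\bigcup K_i)$, let $\chi$ be continuous and equal to $i$ on $K_i$, and use the map $(b,y)\mapsto(b,\phi,\phi y,\chi)$. Its image $\hat E$ contains $\Omega$ as an open subset.

We check that $\hat E$ is a family, by homeomorphisms respecting the marked points. Given $b$, enlarge $g_b\Sigma$ by compact collars to $\Sigma'\subset\Omega_b$, so that the rest of $\hat E_b$ consists of tiny discs at the marked points. For $b'$ near $b$, a small homeomorphism $E_b\to E_{b'}$ carries $\Sigma'$ into $\Omega_{b'}$. The complement of its image in $\hat E_{b'}$ again consists of tiny discs, each containing the corresponding marked point. Extend over these discs by the Schoenflies theorem.

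**Boundary points.** Here $\hat E$ is a family of discs with a boundary section $z$. Near $b_0$ the boundary circles can be oriented coherently. The function $y\mapsto\omega([z,y])$, where $[z,y]$ is the positively oriented arc, is continuous and strictly increasing along each circle cut at $z$. Rescaling it affinely to $[0,1]$ in each fibre trivializes $\partial\hat E$. By Theorem 6.1, $\hat E$ is a product. So $x\in\Omega$ has a product neighbourhood.

**Interior points.** Choose a circle-valued map $\zeta$ on the closure of $E_{b_0}\setminus\bigcup T_i$ having odd degree on each of its four boundary circles. It extends to a neighbourhood in $E$, which contains $\Omega$ after $B$ is shrunk. Put
$$E'=\{(y,w)\in\hat E\times\mathbb C:\ w^2=\phi(y)\zeta(y)\},$$
where $w=0$ at the marked points.

Each fibre of $E'$ is a double cover of a sphere branched at four points, hence a torus. The small homeomorphisms constructed above lift. Choose the lift that changes $w$ little over the connected set $\Sigma'$; outside $\Sigma'$, $w$ is small anyway. Hence $E'$ is a family. Over $\Omega$, the map $E'\to\hat E$ is a covering.

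Extend a homeomorphism $E'_{b_0}\to\mathbb R^2/\mathbb Z^2$ to a map $\pi:E'\to\mathbb R^2/\mathbb Z^2$. Near $b_0$, each $\pi_b$ is homotopic to a homeomorphism. Form the covering
$$E''=\{(b,y,z):\ (b,y)\in E',\ z\in\mathbb R^2,\ \pi(b,y)=z \bmod\mathbb Z^2\}.$$
Embed it in $B\times\mathbb R^2\times\ell^2$ by
$$(b,y,z)\mapsto\Bigl(b,\ \frac z{1+|z|},\ \frac y{1+|z|}\Bigr),$$
and add $B\times S^1\times\{0\}$. Call the result $D$.

On each $E''_b$, the function $z$ is at bounded distance from a homeomorphism onto $\mathbb R^2$. So $D_b$ is a closed disc with boundary $S^1\times\{0\}$. Small homeomorphisms between fibres of $E'$ lift to homeomorphisms that change $y$ and $z$ uniformly little, and these extend by the identity on $S^1$. Thus $D$ is a family of discs with trivialized boundary.

By Theorem 6.1, $D$ is a product, so every point of $E''$ has arbitrarily small product neighbourhoods. Over $\Omega$, the map $E''\to\hat E$ is a surjective local homeomorphism over $B$. Hence $x$ has a product neighbourhood. This proves Theorem A. ∎

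## 8. Serre fibrations and the corollaries

*Proof of Theorem B.* Let $b_n\to b$. By the Hamstrom–Dyer theorem and Theorem A, it suffices to show that $E_{b_n}\to E_b$ 0-regularly.

Since $B$ is locally path connected, there is a path $\beta$ with $\beta(0)=b$ and $\beta(1/n)=b_n$ for large $n$. The fibre $E_b$ is a polyhedron, so its inclusion extends to a homotopy $E_b\times I\to E$ over $\beta$. This gives maps $k_n:E_b\to E_{b_n}$ converging uniformly to the inclusion. They are homotopy equivalences, because each fibre of a Serre fibration over an interval includes into the total space as a weak equivalence.

*Case 1.* A homotopy equivalence of closed surfaces is onto, by mod 2 homology. So $E_{b_n}=k_n(E_b)$ converges to $E_b$. If $x_n,y_n\in E_{b_n}$ tend to $x$, then so do any chosen preimages under $k_n$. Join those preimages by short paths in $E_b$ and apply $k_n$. This proves 0-regularity.

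*Case 2.* The maps $k_n$ and properness give $E_{b_n}\to E_b$. Let $x_n,y_n\in E_{b_n}$ tend to $x$. For large $n$, choose paths $\gamma_n$ in $E$, not necessarily in a fibre, from $x_n$ to $y_n$ and converging to $x$. String them into one path $g:I\to E$ with $g(0)=x$, which runs through the $\gamma_n$ on disjoint intervals $J_n$ tending to $0$.

Since $B$ is $LC^1$, the loops $p\gamma_n$ contract, relative to their endpoints, by homotopies converging to $b$. Together these define a homotopy of $pg$ that is stationary off $\bigcup J_n$. Lift it, starting from $g$ and keeping $g(0)$ fixed. On the other three sides of $J_n\times I$, the lift is a path in $E_{b_n}$ from $x_n$ to $y_n$. By continuity along $\{0\}\times I$, these paths converge to $x$. ∎

*Proof of Corollary C.* The map $p$ is a locally trivial bundle. Over a metrizable base, sections of a bundle with manifold fibre extend from closed sets to neighbourhoods [Pa]. This gives part 1.

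In part 2, $B$ has the homotopy type of a simply connected CW complex. So the classifying map of the bundle lifts to $B\operatorname{Homeo}_0(M)$. By Hamstrom's theorems [Ha], $\operatorname{Homeo}_0(M)$ is weakly contractible if $\chi(M)<0$. It is weakly equivalent to $S^1$ for the Klein bottle and to $S^1\times S^1$ for the torus. Its classifying space is therefore weakly contractible, a $K(\mathbb Z,2)$, or a $K(\mathbb Z^2,2)$. Under the stated hypotheses the classifying map is null-homotopic. ∎

*Proof of Corollary D.* Let $\mathcal M$ be the space of copies of $M$ in $X$ with the Fréchet metric. The projection $\{(F,x):x\in F\}\to\mathcal M$ is completely regular by the definition of this metric. Theorem A gives local trivializations, and hence continuous local sections $s$ of $\operatorname{Emb}(M,X)\to\mathcal M$. The maps $(F,h)\mapsto s(F)\circ h$ are equivariant local trivializations. ∎
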